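\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\0}{\mathbf 0}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}

\title{Phase transitions in diffusion-limited annihilating-coalescing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles of two types perform random walks on a transitive unimodular graph. Like particles coalesce up to a cap, and unlike particles annihilate. We prove that the two types never both survive, whatever the graph, caps and jump rates. This settles the case left open in the extinction theorem of Ahn, Junge, Lyu, Reeves, Richey and Sivakoff. In dimension five and higher, when both types move and each coalesces always or never, we prove that the transition is sharp and nontrivial, and we find the particle densities at criticality. When one type coalesces freely and the other is stationary, we show that the critical density is below one on $\Z$ and equals one on every transient graph.
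\end{abstract}

\maketitle

\section{Introduction}

The density of coalescing random walk on $\Z^d$ was determined by Bramson and Griffeath \cite{BG}. For $d\ge3$, van den Berg and Kesten \cite{BK1,BK2} recovered it by justifying a rate equation. Hermon, Li, Yao and Zhang \cite{HLYZ} treated all transient transitive unimodular graphs.

In two-type annihilating systems, the difference of the two densities is conserved, which places the phase transition at equal densities. Bramson and Lebowitz \cite{BL} found the decay rates when both types jump at the same rate. Unequal rates were studied in \cite{CRS,DGJLS}, and sharp estimates for stationary $B$-particles were recently obtained in \cite{BP}.

Ahn, Junge, Lyu, Reeves, Richey and Sivakoff \cite{A} added coalescence, which destroys the conservation law. Their main theorem concerns a phase transition at an implicitly defined density $p_c$. It assumes that $B$-particles have a finite cap, or are stationary, or that two independent walks meet almost surely. They asked whether this assumption can be dropped, whether $p_c$ can be computed in an asymmetric case, and whether $p_c<1$ when only $A$-particles coalesce \cite[Questions 1, 3 and 4]{A}. We know of no later work on these questions. The related problem of one $B$-particle among coalescing walks was studied by field-theoretic methods in \cite{RZ}.

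We remove the assumption, give a complete phase diagram in high dimensions, and locate $p_c$ in several cases.

\subsection{Process description}
Let $G$ be a connected, locally finite graph with root $\0$, and let $K$ be a nearest-neighbor Markov kernel. Initially, each site independently holds an $A$-particle with probability $p$ and a $B$-particle otherwise. The two types jump according to $K$ at rates $\lambda_A>0$ and $\lambda_B\ge0$. Every particle starts with size one. Given caps $M,N\in[0,\infty]$, particles on the same site react instantly:
\begin{align*}
A_i+B_j&\to\varnothing,\\
A_i+A_j&\to A_{i+j}\quad\text{if }\max(i,j)\le M,\\
B_i+B_j&\to B_{i+j}\quad\text{if }\max(i,j)\le N.
\end{align*}
Competing reactions are ordered by independent priorities, as in \cite{A}. A cap of $0$ forbids coalescence. We put $\Lambda=\lambda_A+\lambda_B$.

\subsection{Key quantities}
An initial particle \emph{survives} if the cluster containing it is never annihilated. Let $\alpha(p)$ and $\beta(p)$ be the probabilities that the particle started at $\0$ survives, given that it has type $A$ or type $B$, respectively. Let $a(t)$ and $b(t)$ be the expected numbers of $A$- and $B$-particles at $\0$ at time $t$, ignoring sizes.

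In \cite{A}, $p_c$ is the supremum of those $p$ for which a certain ratio of mean cluster sizes is below one. That ratio is shown there to equal $(1-\beta(p))/(1-\alpha(p))$. Thus
\[
p_c=\sup\{p\in(0,1):\beta(p)>\alpha(p)\},\qquad \sup\varnothing=0 .
\]

\subsection{Graph topology}
We assume that $K$ is preserved by a transitive unimodular group of automorphisms, and that the walk can reach infinitely many sites. Both follow from the assumptions of \cite{A}. The \emph{mass transport principle} \cite[Chapter 8]{LP} states that
\[
\E\sum_yF(\0,y)=\E\sum_xF(x,\0)
\]
for every random $F\ge0$ whose law is invariant under this group. In particular, $K$ is doubly stochastic. A \emph{density} is an expected number per site.

Write $P_t=e^{t(K-I)}$. For simple random walk, say that $G$ has \emph{dimension at least $d$} if $P_t(\0,\0)\le Ct^{-d/2}$. This holds when balls of radius $R$ have at least $cR^d$ vertices, and every transient transitive graph has dimension at least $3$ \cite[Sections 5 and 14]{W}. On a transient graph, put
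\[
\kappa=\Big(\int_0^\infty P_t(\0,\0)\,dt\Big)^{-1}.
\]

\subsection{Results}

\begin{theorem}\label{thm:main}
For all $M,N\in[0,\infty]$, $\lambda_A>0$, $\lambda_B\ge0$ and $p\in(0,1)$,
\[
\alpha(p)\,\beta(p)=0 .
\]
\end{theorem}

Hence $A$-particles survive with positive probability if and only if the ratio of \cite{A} exceeds one, and $p_c=\sup\{p:\beta(p)>0\}$. The extra assumption in \cite[Theorem 1]{A} serves only to deduce $\alpha=0$ from $\beta>0$, and Theorem~\ref{thm:main} gives this in every case. Together with the monotonicity of $\alpha$ stated in \cite[Lemma 5]{A}, it yields $\alpha(p)=0$ for all $p<p_c$. Our proofs do not use that lemma.

The other half of \cite[Theorem 1]{A} asserts that $\alpha(p)>0$ for $p>p_c$. The proof there covers the values of $p$ at which the ratio exceeds one, whereas $p>p_c$ only makes it at least one. We do not see how that argument excludes an interval of densities on which both types die out, so we do not take this half for granted. The next theorem proves it in high dimensions, including the previously excluded case $N=\infty$, $\lambda_B>0$. Set $\sigma_A=\lambda_A\ind{M=\infty}$, $\sigma_B=\lambda_B\ind{N=\infty}$ and
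\[
a_*=\frac{\Lambda-\sigma_B}{\Lambda^2-\sigma_A\sigma_B},\qquad
b_*=\frac{\Lambda-\sigma_A}{\Lambda^2-\sigma_A\sigma_B}.
\]

\begin{theorem}\label{thm:sharp}
Consider simple random walk on a graph of dimension at least $5$. Let $\lambda_A,\lambda_B>0$, and let $M,N\in\{0,\infty\}$ be not both zero. Then $0<p_c<1$, and the following hold.
\begin{enumerate}
\item[(i)] If $p<p_c$, then $\alpha(p)=0<\beta(p)$.
\item[(ii)] If $p>p_c$, then $\beta(p)=0<\alpha(p)$.
\item[(iii)] If $p=p_c$, then $\alpha(p)=\beta(p)=0$, and as $t\to\infty$,
\[
a(t)\sim\frac{a_*}{\kappa t},\qquad b(t)\sim\frac{b_*}{\kappa t}.
\]
\end{enumerate}
\end{theorem}

This applies to $\Z^d$ for $d\ge5$ and to regular trees of degree at least three. When $M=N=\infty$ we have $a_*+b_*=\Lambda/(\lambda_A^2+\lambda_A\lambda_B+\lambda_B^2)$. On these graphs, part (iii) therefore extends the constant $2/3$ of \cite[Theorem 4]{A} to unequal rates.

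For stationary $B$-particles, the answer depends on the graph.

\begin{theorem}\label{thm:static}
Consider simple random walk with $M=\infty$ and $\lambda_B=0$.
\begin{enumerate}
\item[(i)] If $G=\Z$, then $\alpha(p)\ge1-C(1-p)$. In particular, $p_c<1$.
\item[(ii)] If $G$ is transient, then $\alpha(p)=0<\beta(p)$ for every $p\in(0,1)$. In particular, $p_c=1$.
\end{enumerate}
\end{theorem}

Part (i) is the case singled out after \cite[Question 4]{A}. Part (ii) answers that question negatively for $d\ge3$ and $\lambda_B=0$, and it computes $p_c$ in an asymmetric system. For $d\ge5$, the answer to that question is thus positive exactly when $\lambda_B>0$.

\subsection{Further questions}
We have not proved sharpness in full generality. Our variance bound is too weak below dimension five, and our coupling requires caps in $\{0,\infty\}$.

\begin{question}
For arbitrary graphs, caps and rates, is there at most one $p$ with $\alpha(p)=\beta(p)=0$?
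\end{question}

\begin{question}
Let $G=\Z^d$, $M=\infty$ and $N=0$. Is $p_c<1$ when $\lambda_B>0$ and $d\le4$? Is $p_c=1$ when $\lambda_B=0$ and $d=2$?
\end{question}

\subsection{Overview of proofs}
Theorem~\ref{thm:main} rests on a second moment bound for the time that a particle spends with particles of the other type. This bound lets us replace eventual survival by survival to a fixed time. Second moments of cluster sizes were used for related purposes in \cite{FHJ,A}.

For Theorem~\ref{thm:sharp} we follow the strategy of \cite{BK1} and derive rate equations, which here form a bistable Lotka--Volterra system. To show that only one $p$ leads to its saddle point, we derive the linearized equations for the discrepancies between two coupled systems. Such discrepancies are the tracers of \cite{BL,CRS,A}.

Theorem~\ref{thm:static}(i) is an induction over intervals. Part (ii) uses one-sided versions of the rate equations, which are available on every transient graph.

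Constants $c,C$ may change from line to line. We write $O(k^{-\infty})$ for a quantity that is $O(k^{-J})$ for every $J$.

\section{Proof of Theorem~\ref{thm:main}}

Let $\varphi(t)=\sum_yP_t(\0,y)^2$. By mass transport this also equals $\sum_xP_t(x,\0)^2$, so $P_t(x,y)\le\varphi(t/2)$. The function $\varphi$ is nonincreasing because $P_t$ contracts $\ell^2$.

Moreover, $\varphi(t)\to0$. Indeed, $\|P_t(K-I)\|_{2\to2}$ is at most the $\ell^1$ distance between the Poisson$(t)$ law and its shift by one, which tends to zero. The range of $K-I$ is dense, since a square-summable $K^*$-invariant function is constant along the steps of the walk and hence vanishes.

Let $X^x$ be the path that follows the cluster of the particle started at $x$, and continues as an independent walk at the same rate after annihilation. Given the initial types, each $X^x$ is a random walk in the filtration of the whole system. Two of these paths can jump simultaneously only if they have the same type and have already met. Walks in a common filtration without common jumps are independent. This has two consequences.
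\begin{itemize}
\item Paths of opposite types are independent, also conditionally on the past at a fixed time.
\item If $y,y'$ have the type opposite to $x$, then $X^x,X^y,X^{y'}$ have the law of three independent walks, provided that $X^{y'}$ is stopped when it meets $X^y$.
\end{itemize}
Define
\[
L_t(x,y)=\ind{x,y\text{ have opposite types}}\int_0^t\ind{X^x_s=X^y_s}\,ds,
\qquad L_t=\sum_yL_t(\0,y).
\]
Also let $Q_u(x,z)=\sum_wP_{\lambda_Au}(x,w)P_{\lambda_Bu}(z,w)$. This kernel is doubly stochastic, and it is bounded by both $\varphi(\lambda_Au/2)$ and $\varphi(\lambda_Bu/2)$.

\begin{lemma}\label{lem:second}
$\E[L_t^2]\le9t^2$.
\end{lemma}

\begin{proof}
Condition on the initial types. Suppose that $\0$ has type $A$; the other case is identical. Summing over $y,y'$ of type $B$, we have
\[
\E[L_t^2]=2\int_0^t\!\int_0^{t-s}\sum_{y,y'}
\E\big[\ind{X_s^\0=X_s^y}\,Q_u(X_s^\0,X_s^{y'})\big]\,du\,ds .
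\]
The part of the sum on which $X^y$ and $X^{y'}$ have not met by time $s$ is at most the full sum for independent walks. That sum equals one.

On the remaining part, which includes $y=y'$, bound $Q_u$ by $\varphi(\lambda_Bu/2)$. What is left can be computed with independent walks. By mass transport it is at most
\[
R:=\sum_{z}\P(\text{independent rate-$\lambda_B$ walks from $\0$ and $z$ meet by time $t$}).
\]
Summed over $z$, the expected time that these two walks spend together during $[0,2t]$ is $2t$. Hence $R\int_0^t\varphi(\lambda_Bu)\,du\le2t$. As $\varphi$ is nonincreasing, $R\int_0^t\varphi(\lambda_Bu/2)\,du\le4t$. Therefore $\E[L_t^2]\le t^2+8t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A_T$ and $\mathcal B_T$ be the sets of starting sites of the $A$- and $B$-particles not annihilated by time $T$. Put
\[
\Phi_T(t)=\E\sum_y\ind{\0\in\mathcal A_T,\ y\in\mathcal B_T}\,L_t(\0,y).
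\]
Let $\eps_T$ be the probability that the particle from $\0$ is annihilated at a finite time after $T$. Then $\eps_T\to0$.

Two surviving particles of opposite types never meet. So in every nonzero term of $\Phi_T(t)$, one of the two particles is annihilated after time $T$. Apply mass transport to the terms in which this is the particle from $y$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:second} then give
\begin{equation}\label{eq:upper}
\Phi_T(t)\le6t\sqrt{\eps_T}.
\end{equation}

Let $m^A_T(z)$ and $m^B_T(z)$ be the total sizes of the $A$- and $B$-clusters at $z$ at time $T$. By mass transport, their means are at least $p\alpha(p)$ and $(1-p)\beta(p)$. Conditioning at time $T$ and transporting mass again,
\[
\Phi_T(t)\ge\int_0^{t-T}\sum_zQ_u(\0,z)\,\E[m^A_T(\0)m^B_T(z)]\,du .
\]
The system is an equivariant function of i.i.d.\ variables attached to the sites. Truncation and approximation by local functions therefore give
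\[
\liminf_{z\to\infty}\E[m^A_T(\0)m^B_T(z)]\ge p(1-p)\alpha(p)\beta(p).
\]
The probability vector $Q_u(\0,\cdot)$ tends to zero uniformly. Letting $t\to\infty$ in \eqref{eq:upper} shows that $p(1-p)\alpha(p)\beta(p)\le6\sqrt{\eps_T}$. Now let $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

From now on the walk is simple, $M=\infty$ and $N\in\{0,\infty\}$. The case $M=0$ of Theorem~\ref{thm:sharp} follows by exchanging the types. The first two subsections allow $\lambda_B=0$ and are used again in Section~\ref{sec:static}.

\subsection{Couplings}
Let $\xi^A_t(x)$ and $\xi^B_t(x)$ count the particles at $x$, and put $\xi_t=\xi^A_t-\xi^B_t$. For each directed edge $(x,y)$, take a Poisson process of \emph{$A$-arrows} with rate $\lambda_AK(x,y)$. For each $j\ge1$, also take a Poisson process of \emph{$B$-arrows with label $j$} with rate $\lambda_BK(x,y)$. An $A$-arrow moves the $A$-particle at $x$, if there is one. A $B$-arrow with label $j$ moves one $B$-particle if there are at least $j$ at $x$. Every arrow preserves the pointwise order of configurations.

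We now let $X^x$ denote the path from $x$ that follows all $A$-arrows. An $A$-particle started at $x$ follows $X^x$ until it is annihilated. Let $m_t(x)$ count these paths at $x$, and let $\zeta_t(x)=\ind{m_t(x)>0}$. Then $\zeta$ is coalescing random walk and $\xi^A\le\zeta$. On a transient graph, \cite[Theorem 1.12]{HLYZ} states that $t\,\E\zeta_t(\0)$ has a finite positive limit. Hence
\begin{equation}\label{eq:rho}
a(t)\le\rho(t):=\E\zeta_t(\0)\le C/(1+t).
\end{equation}
If $B$-particles do not coalesce, then $a-b$ is nonincreasing.

Run two ordered configurations with the same arrows. The \emph{discrepancies} are the extra $A$-particles $\tilde A$ of the upper system and the extra $B$-particles $\tilde B$ of the lower one. The other particles are \emph{common}. The pair evolves as a single system of walkers. Common particles react as before, $\tilde A$ and $\tilde B$ ignore each other, and
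\begin{equation}\label{eq:disc}
A+\tilde B\to\tilde A,\qquad B+\tilde A\to\tilde B,\qquad
A+\tilde A\to A,\qquad \tilde A+\tilde A\to\tilde A .
\end{equation}
If $N=\infty$, the last two rules also hold with $B$ in place of $A$. No reaction increases the number of discrepancies. In particular, $a(t)$ and $b(t)$ are continuous in $p$.

In a single or coupled system, the evolution after a fixed time can also be generated by giving each particle an independent walk, its \emph{free path}. The product of a reaction continues on the free path of a reactant with the same letter. The remaining reactant paths are \emph{abandoned}. Thus distinct particles at a later time lie on distinct free paths.

\subsection{Counting reactions}
In this subsection $G$ is transient. Set
\[
r=200,\qquad s_k=k^r,\qquad \ell_k=s_{k+1}-s_k,
\]
so that $\ell_k/s_k=r/k+O(k^{-2})$. We call $[s_k,s_{k+1}]$ \emph{window $k$}. Its \emph{meeting graph} joins two particles of time $s_k$ when their free paths meet during the window. A component with two vertices evolves by the two-particle rules. We write
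\[
a_k=a(s_k),\qquad b_k=b(s_k),\qquad \hat a_k=\kappa s_ka_k,\qquad \hat b_k=\kappa s_kb_k .
\]

\begin{lemma}\label{lem:meet}
Let $\ell\ge1$.
\begin{enumerate}
\item[(i)] Let $\pi_\ell(x,y)$ be the probability that independent walks from $x$ and $y$, whose rates sum to $\lambda>0$, meet by time $\ell$. Then
\[
\pi_\ell(x,y)\ge\kappa\lambda\int_0^\ell P_{\lambda u}(x,y)\,du,
\qquad \sum_y\pi_\ell(x,y)\le\kappa\lambda\ell+C\ell^{2/3}.
\]
\item[(ii)] Attach independent walks with rates at most $\Lambda$ to the vertices of a tree with $J$ edges, and start one of them at $\0$. Summed over the other starting sites, the probability that all adjacent walks meet by time $\ell$ is at most $C_J\ell^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walks in (i) are together at time $u$ with probability $P_{\lambda u}(x,y)$. After meeting, they spend an expected total time $1/(\kappa\lambda)$ together. This gives the first bound. All but $C\ell^{-1/3}$ of that time falls within $\ell^{2/3}$ of the first meeting. Hence
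\[
\Big(\frac1{\kappa\lambda}-C\ell^{-1/3}\Big)\sum_y\pi_\ell(x,y)\le\ell+\ell^{2/3},
\]
which gives the second.

For (ii), condition on all jump times. Suppose that a walk makes $\nu$ jumps and a fixed path makes $\nu'$. Summed over the start of the walk, the probability that they meet is at most $1+\nu+\nu'$, by double stochasticity. Remove leaves one at a time, and then take expectations.
\end{proof}

Mass transport and (ii) give
\begin{equation}\label{eq:mass}
\E m_t(\0)=1,\qquad \E[m_t(\0)^2]=\sum_y\P(X^\0_t=X^y_t)\le C(1+t).
\end{equation}

\begin{lemma}\label{lem:window}
Let $\eta,\eta'$ count two equivariantly defined classes of particles at time $s_k$. Suppose that the classes are equal or disjoint, and that their jump rates sum to $\lambda>0$. Assume the following.
\begin{itemize}
\item $\E\eta(\0)\le\eps$.
\item At any two given sites, the expected number of pairs of distinct particles from the two classes is at most $\eps/s_k$.
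\item At any three given sites, the expected number of triples formed by such a pair and any third particle is at most $\eps/s_k^2$.
\end{itemize}
Then the ordered pairs from $(\eta,\eta')$ that form a component of the meeting graph have density
\[
\kappa\lambda\int_{\ell_k/k}^{\ell_k}\E[\eta(\0)\,P_{\lambda u}\eta'(\0)]\,du+O(\eps k^{-2}).
\]
\end{lemma}

\begin{proof}
Pairs that meet are counted with the kernel $\pi_{\ell_k}$. By Lemma~\ref{lem:meet}(i), this exceeds $\kappa\lambda\int_{\ell_k/k}^{\ell_k}P_{\lambda u}\,du$ by a nonnegative kernel with row sums $O(\ell_k/k)$. The excess contributes $O(\eps k^{-2})$. If the classes are equal, the integral also pairs each particle with itself. This contributes $O(\eps(\ell_k/k)^{-1/2})$. Finally, by Lemma~\ref{lem:meet}(ii), meeting pairs in larger components have density $O(\ell_k^2\eps/s_k^2)=O(\eps k^{-2})$.
\end{proof}

\begin{lemma}\label{lem:seq}
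Given $0<\theta\le\Theta$ and $C>0$, there is $k_0$ with the following property. Let $k_0\le j<n$, and suppose that nonnegative numbers $h_k$ satisfy
\[
h_{k+1}\ge h_k-\Big(\frac\theta k+\frac C{k^{3/2}}\Big)\max(h_k,h_{k-1})-k^{-\Theta-2}
\qquad(j\le k<n).
\]
If $h_j\ge\max(h_{j-1}/2,\,j^{-\Theta})$, then $h_n\ge\frac12h_j(j/n)^\theta$.
\end{lemma}

\begin{proof}
We show inductively that $h_k\ge h_{k-1}/2$ and $h_k\ge\frac12h_j(j/k)^\theta\ge\frac12k^{-\Theta}$. These bounds give $h_{k+1}\ge(1-3\theta/k)h_k$. For $k>j$, this estimate at the preceding step improves the current step to
\[
h_{k+1}\ge(1-\theta/k-C'k^{-3/2})h_k .
\]
Multiplying these inequalities closes the induction when $k_0$ is large.
\end{proof}

\subsection{Rate equations}
For the rest of this section, assume the hypotheses of Theorem~\ref{thm:sharp}. Call a system \emph{dilute up to time $t$} if $a(u)+b(u)\le C_0/(1+u)$ for $u\le t$. By \eqref{eq:rho}, we can fix $C_0$ so that this holds whenever $N=\infty$ or $b(t)\le a(t)$. The constants in Lemmas~\ref{lem:conc} and~\ref{lem:ode} do not depend on $p$.

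\begin{lemma}\label{lem:conc}
Suppose that the system is dilute up to time $t\ge1$, and let $\eta$ be $\xi^A_t$ or $\xi^B_t$. For $q\ge2$ and $v\ge t^{0.98}$,
\[
\|P_v\eta(\0)-\E\eta(\0)\|_q\le C_q\,t^{-1.08}.
\]
\end{lemma}

\begin{proof}
Let $v\ge1$, $f=P_v(\0,\cdot)$ and $F=\sum_xf(x)\eta(x)$. Changing the configuration by one unit at $x$, at any time before $t$, creates one discrepancy. While it lasts, this discrepancy is a random walk whose rate varies but never exceeds $\Lambda$. By Dynkin's formula and a time change, the conditional mean of $F$ changes by at most
\[
g(x):=\min\Big(\|f\|_\infty,\ f(x)+\int_0^{\Lambda t}P_u|(K-I)f|(x)\,du\Big).
\]
The spectral theorem gives $\|(K-I)f\|_2\le(2/v)\|P_{v/2}(\0,\cdot)\|_2$. Hence
\[
\|g\|_2\le C(1+t/v)v^{-5/4},\qquad\|g\|_\infty\le Cv^{-5/2}.
\]

Consider the Doob martingale of $F$ in time. Its initial value is a function of the independent initial types, with bounded differences $2g(x)$. So it is within $C_q\|g\|_2$ of $\E F$ in $L^q$. When a particle jumps from $x$ to $y$, the martingale moves by at most $g(x)+g(y)$. Its predictable quadratic variation is therefore at most
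\[
C\int_0^t\sum_x(g^2+Kg^2)(x)\,|\xi_u(x)|\,du .
\]
Suppose that for some $\gamma\in[0,1)$, and for all $q$, all $u\le t$ and all functions $w\ge0$,
\begin{equation}\label{eq:boot}
\Big\|\sum_xw(x)|\xi_u(x)|\Big\|_q\le C_q\big((1+u)^{-\gamma}\|w\|_1+\|w\|_\infty\big).
\end{equation}
The Burkholder--Rosenthal inequality bounds the $L^q$ norm of a martingale by those of its largest jump and of the square root of its predictable quadratic variation. It yields
\begin{equation}\label{eq:boot2}
\|F-\E F\|_q\le C_q(1+t/v)\,v^{-5/4}\,t^{(1-\gamma)/2}.
\end{equation}

A sum $S$ of independent variables with values in $[0,\|w\|_\infty]$ satisfies $\|S\|_q\le C_q(\E S+\|w\|_\infty)$. Applied to the free paths from time $0$, this proves \eqref{eq:boot} with $\gamma=0$. Then \eqref{eq:boot2}, used at time $u/2$, and diluteness give
\[
\|P_{\lambda_Au/2}\xi^A_{u/2}(\0)\|_q+\|P_{\lambda_Bu/2}\xi^B_{u/2}(\0)\|_q\le C_q(1+u)^{-3/4}.
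\]
Using free paths from time $u/2$, we obtain \eqref{eq:boot} with $\gamma=3/4$. Now \eqref{eq:boot2} proves the lemma for $v=t^{0.98}$. Larger $v$ follow from Minkowski's inequality.
\end{proof}

We record two consequences. They also hold for each of the four species in a coupled pair of dilute systems, whose counts are differences of counts in the two systems. First, by Markov's inequality,
\begin{equation}\label{eq:tail}
\big\|\big(|P_v\eta(\0)-\E\eta(\0)|-t^{-1.05}\big)_+\big\|_q=O(t^{-\infty})
\qquad(v\ge t^{0.98}).
\end{equation}
Second, free paths from time $t/2$ and H\"older's inequality show that
\begin{equation}\label{eq:corr}
\E\,\#\{j\text{-tuples of distinct particles at }x_1,\dots,x_j\text{ at time }t\}\le C_jt^{-j}
\end{equation}
for all sites $x_1,\dots,x_j$. Suppose that $\eta'$ in Lemma~\ref{lem:window} counts a whole species. Since $\ell_k/k\asymp s_k^{0.99}$, estimate \eqref{eq:tail} turns the density in that lemma into
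\begin{equation}\label{eq:pairs}
\kappa\lambda\ell_k\,\E\eta(\0)\,\E\eta'(\0)+O(\eps k^{-2})+O(k^{-\infty}).
\end{equation}

\begin{lemma}\label{lem:ode}
If $N=\infty$ or $\hat b_k\le\hat a_k$, then
\begin{align*}
\hat a_{k+1}&=\hat a_k+\frac rk\,\hat a_k(1-\sigma_A\hat a_k-\Lambda\hat b_k)+O(k^{-2}),\\
\hat b_{k+1}&=\hat b_k+\frac rk\,\hat b_k(1-\sigma_B\hat b_k-\Lambda\hat a_k)+O(k^{-2}).
\end{align*}
\end{lemma}

\begin{proof}
The system is dilute up to time $s_k$, so \eqref{eq:corr} lets us take $\eps=C/s_k$ in \eqref{eq:pairs}. Particles in components with three or more vertices have density $O(k^{-2}/s_k)$. Counting each pair of like particles once, we get
\[
a_k-a_{k+1}=\kappa\ell_ka_k(\sigma_Aa_k+\Lambda b_k)+O(k^{-2}/s_k),
\]
and similarly for $b$. Multiply by $\kappa s_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:surv}
If $p>0$, the system is dilute at all times, and $\int_0^\infty b(t)\,dt<\infty$, then $\alpha(p)>0$.
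\end{lemma}

\begin{proof}
An \emph{encounter} occurs when $X^\0$ jumps onto a $B$-particle or a $B$-particle jumps onto $X^\0$. Encounters occur at rate at most $\Lambda K\xi^B_t(X^\0_t)$. Each $B$-particle moves independently of $X^\0$ until it is removed. Conditioning at time $t/2$ and transporting mass,
\[
\E[K\xi^B_t(X^\0_t)]\le\E[m_{t/2}(\0)\,KP_{\Lambda t/2}\xi^B_{t/2}(\0)]\le b(t/2)+Ct^{-1.05}
\]
for large $t$. The last step uses \eqref{eq:mass} and \eqref{eq:tail}. We can thus choose $T$ so that an encounter after time $T$ has probability at most $1/4$.

Now change the initial particles in a large ball around $\0$ to type $A$. By monotonicity, this creates no new encounter. If the ball is large enough, an encounter before time $T$ has probability at most $1/4$. So, conditionally on an initial event of positive probability, the particle from $\0$ survives with probability at least $1/2$.
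\end{proof}

Let $z_k=(\hat a_k,\hat b_k)$. We define three subsets of $[0,1]$:
\[
\mathcal P_A=\{p:z_k\to(1/\lambda_A,0)\},\qquad
\mathcal P_*=\{p:z_k\to(a_*,b_*)\},
\]
\[
\mathcal P_B=\begin{cases}
\{p:z_k\to(0,1/\lambda_B)\},&N=\infty,\\
\{p:b(t)>a(t)\text{ for some }t\},&N=0.
\end{cases}
\]

\begin{lemma}\label{lem:three}
These sets partition $[0,1]$. The sets $\mathcal P_A$ and $\mathcal P_B$ are relatively open and contain $1$ and $0$, respectively. Moreover, $\alpha>0$ on $\mathcal P_A$ and $\beta>0$ on $\mathcal P_B$.
\end{lemma}

\begin{proof}
If $N=0$, then $\mathcal P_B$ is open and contains $0$. On it, $\lim_{t\to\infty}b(t)>0$ because $a-b$ is nonincreasing, so $\beta>0$. It is disjoint from the other two sets, since $b_*<a_*$ when $N=0$.

In all remaining cases, $z_k$ is bounded and Lemma~\ref{lem:ode} holds for every $k$. We use MacArthur's Lyapunov function \cite{Mac},
\[
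V(x,y)=\tfrac12\sigma_Ax^2+\Lambda xy+\tfrac12\sigma_By^2-x-y .
\]
With $D=x(\partial_xV)^2+y(\partial_yV)^2$, Lemma~\ref{lem:ode} gives
\begin{equation}\label{eq:lyap}
V(z_{k+1})=V(z_k)-\frac rkD(z_k)+O(k^{-2}),\qquad|z_{k+1}-z_k|\le C/k .
\end{equation}
Hence $\sum_kD(z_k)/k<\infty$. It follows that $z_k$ enters every neighborhood of the zero set of $D$ infinitely often, and travels only a finite distance outside it. In the closed quadrant, that zero set consists of $(0,0)$ and the limits listed above. So $z_k$ converges to one of these points.

Suppose that the limit is $(0,0)$. Then $h_k=\hat a_k+\hat b_k$ eventually satisfies $h_{k+1}\ge(1+r/(2k))h_k-Ck^{-2}$. This forces $h_k=O(1/k)$, since otherwise $h_k$ would eventually be nondecreasing and positive. Thus $b$ is integrable. If $p>0$, Lemma~\ref{lem:surv} gives $\alpha(p)>0$. But then \eqref{eq:mass} gives
\[
a(t)\ge\frac{(p\alpha(p))^2}{\E[m_t(\0)^2]}\ge\frac c{1+t},
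\]
a contradiction. The case $p=0$, $N=\infty$ is symmetric to $p=1$. This proves the partition and the claims about the endpoints.

On $\mathcal P_A$, we eventually have $\hat b_{k+1}\le(1-c/k)\hat b_k+Ck^{-2}$, because $\Lambda>\lambda_A$. So $\hat b_k$ decays polynomially, $b$ is integrable, and $\alpha>0$.

The point $(1/\lambda_A,0)$ is a strict local minimum of $V$ on the quadrant. Fix a small disc around it, contained in $\{y<x\}$, whose closure contains no other zero of $D$ in the quadrant. Estimate \eqref{eq:lyap} is valid while $z_k$ is in this disc, and it lets $V$ increase by at most $C/k$ in total after step $k$. So if $k$ is large and $z_k$ is close enough to the center, the sequence stays in the disc and converges to the center. By continuity in $p$, the set $\mathcal P_A$ is open. For $N=\infty$, the claims about $\mathcal P_B$ follow by symmetry.
\end{proof}

\subsection{Uniqueness of the critical point}
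Suppose that $p<p'$ both lie in $\mathcal P_*$. Couple the two systems monotonically. Both are dilute at all times. Let $\tilde a(t)$ and $\tilde b(t)$ be the densities of $\tilde A$ and $\tilde B$. Put $\delta=\tilde a+\tilde b$ and $\delta_k=\delta(s_k)$. Then $\delta$ is nonincreasing and $\delta(t)=o(1/t)$. We will show that $\delta$ cannot decay this fast.

\begin{lemma}\label{lem:shift}
$\delta(t)\ge ct^{-2}$ for large $t$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $(1-p)e^{-\Lambda\tau}=1-p'$. Call $x$ \emph{quiet} if it starts with a $B$-particle in the lower system and, during $[0,\tau]$, no $A$-arrow enters it and no $B$-arrow with label $1$ leaves it. Sites are quiet independently with probability $1-p'$, and a quiet site holds a $B$-particle at time $\tau$.

The lower system at time $\tau$ is therefore dominated by a product configuration with parameter $p'$. Writing $b$ and $b'$ for the $B$-densities of the lower and upper systems, we get $b'(t)\le b(t+\tau)$. Hence $\delta(t)\ge b(t)-b(t+\tau)$, and
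\[
t\delta(t)\ge\int_t^{2t}\delta(u)\,du\ge\tau\big(b(t+\tau)-b(2t)\big)\ge c/t .\qedhere
\]
\end{proof}

Since $\delta$ may be much smaller than $1/t$, we need a version of \eqref{eq:corr} that is proportional to $\delta$.

\begin{lemma}\label{lem:relative}
Let $j\in\{1,2\}$ and fix sites $x_0,\dots,x_j$. Let $Q$ count the tuples of distinct particles at these sites at time $s_k$ whose first entry is a discrepancy. Uniformly in the sites,
\[
\E Q\le Cs_k^{-j}k^{1/2}\delta_{k-1}+O(k^{-\infty}).
\]
\end{lemma}

\begin{proof}
Use free paths from time $s_{k-1}$. A \emph{chain} is a self-avoiding path in the meeting graph of window $k-1$. By \eqref{eq:disc}, a discrepancy at time $s_k$ lies on the last free path of a chain that begins with a discrepancy of time $s_{k-1}$. The other free paths in this chain have been abandoned.

Fix $J$. By Lemma~\ref{lem:meet}(ii) and \eqref{eq:corr}, chains with $J$ edges have density at most $C_Jk^{-J}$. Let $\mathcal E$ be the event that no such chain ends with a free path located at $x_0$ at time $s_k$. Let $\mathcal D$ be the event that, given the configuration at time $s_{k-1}$, the expected number of free paths at each $x_i$ at time $s_k$ is at most $C/s_k$. By mass transport and \eqref{eq:tail}, the event $\mathcal D\cap\mathcal E$ fails with probability at most $C_Jk^{-J}$. Since $\|Q\|_2\le C$ by \eqref{eq:corr}, its complement contributes at most $C_Jk^{-J/2}$ to $\E Q$.

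On $\mathcal E$, each tuple arises from a chain with fewer than $J$ edges and from $j$ distinct free paths outside that chain. These paths are conditionally independent of those in the chain. Let $H_i$ count the chains with fewer than $J$ edges that begin at particle $i$. By mass transport,
\[
\E[Q\,\mathbf 1_{\mathcal D\cap\mathcal E}]\le(C/s_k)^j\,\E\sum_iH_i,
\]
where $i$ ranges over the discrepancies at $\0$ at time $s_{k-1}$.

Any $q+1$ chains from $i$ span a connected subgraph of bounded size. Lemma~\ref{lem:meet}(ii) and \eqref{eq:corr} therefore give $\E\sum_iH_i^{q+1}\le C_{J,q}$. Using $H_i\le k^{1/2}+k^{-q/2}H_i^{q+1}$, we get
\[
\E\sum_iH_i\le k^{1/2}\delta_{k-1}+C_{J,q}k^{-q/2}.
\]
As $J$ and $q$ are arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:unique}
The set $\mathcal P_*$ has at most one element.
\end{lemma}

\begin{proof}
Suppose otherwise, and use the coupling above. By Lemma~\ref{lem:relative}, formula \eqref{eq:pairs} applies with $\eta$ a species of discrepancies and $\eps=Ck^{1/2}\delta_{k-1}+O(k^{-\infty})$. Discrepancies in components with three or more vertices have density $O(\eps k^{-2})$. They can produce no more discrepancies than their own number.

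The common species have densities $(a_*+o(1))/(\kappa s_k)$ and $(b_*+o(1))/(\kappa s_k)$, while $\delta_k=o(1/s_k)$. The rules \eqref{eq:disc} thus give, up to errors $O(k^{-3/2}\delta_{k-1})+O(k^{-\infty})$,
\begin{align*}
\tilde a_{k+1}-\tilde a_k&=\frac rk\big[-(2\sigma_Aa_*+\Lambda b_*)\tilde a_k+\Lambda a_*\tilde b_k+o(\delta_k)\big],\\
\tilde b_{k+1}-\tilde b_k&=\frac rk\big[-(2\sigma_Bb_*+\Lambda a_*)\tilde b_k+\Lambda b_*\tilde a_k+o(\delta_k)\big].
\end{align*}
Put $h_k=\tilde a_k/a_*+\tilde b_k/b_*$ and
\[
\mu=(\Lambda-\sigma_A)a_*=(\Lambda-\sigma_B)b_*\in(0,1).
\]
Since $\sigma_Aa_*+\Lambda b_*=\sigma_Bb_*+\Lambda a_*=1$, the two equations combine to
\[
h_{k+1}=\Big(1-\frac rk\big(1-\mu+o(1)\big)\Big)h_k+O(k^{-3/2}h_{k-1})+O(k^{-\infty}).
\]
Lemma~\ref{lem:shift} gives $h_k\ge ck^{-2r}$. In particular, $h_j\ge h_{j-1}/2$ for arbitrarily large $j$. Lemma~\ref{lem:seq}, with $\theta=r(1-\mu/2)$ and $\Theta=3r$, now gives $h_k\ge cs_k^{-1+\mu/2}$. This contradicts $\delta(t)=o(1/t)$.
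\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemmas~\ref{lem:three} and~\ref{lem:unique} and connectedness, there is $p_*\in(0,1)$ with
\[
\mathcal P_B=[0,p_*),\qquad\mathcal P_*=\{p_*\},\qquad\mathcal P_A=(p_*,1].
\]
Theorem~\ref{thm:main} gives $p_c=p_*$, together with (i) and (ii). The asymptotics in (iii) follow because $a$ and $b$ are monotone and $s_{k+1}/s_k\to1$.

Suppose that $\alpha(p_c)>0$, and take $p=p_c$. The $A$-clusters then carry a mass of at least $p\alpha(p)$ per site at all times. For small fixed $c_1$, the clusters of size below $c_1s_k$ carry at most half of this amount at time $s_k$. By \eqref{eq:mass} and the Cauchy--Schwarz inequality, the remaining clusters have density at least $c/s_k$.

Apply \eqref{eq:pairs} to these clusters and to $\xi^B$. A density of at least $c/(ks_k)$ of them is annihilated in window $k$. So the $A$-mass per site drops by $c/k$ in every late window, which is impossible. Hence $\alpha(p_c)=0$. If $N=\infty$, then $\beta(p_c)=0$ by symmetry. If $N=0$, this follows from $b(t)\to0$.
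\end{proof}

\section{Proof of Theorem~\ref{thm:static}}\label{sec:static}

Here $\lambda_B=0$, and we rescale time so that $\lambda_A=1$.

\subsection{The integers}
Put $\eps=1-p$. The \emph{system on an interval} $(u,v)$ uses only the initial types in $(u,v)$ and the arrows leaving these sites. Particles that step out are deleted. Systems on disjoint intervals are independent. By monotonicity, enlarging an interval can only add $A$-particles to it.

Let $E_n$ be the event that no particle of the system on $(0,n)$ steps onto $0$ by time $n^2$. Let $q(n)=\P(E_n)$, with $q(0)=1$. Note that $E_R\subseteq E_n$ for $n\le R$.

\begin{lemma}\label{lem:line}
There are $H,\eps_0>0$ such that, for $\eps\le\eps_0$ and all $n$,
\[
q(n)\le\bar q(n):=H(1+n)^{-3/4}.
\]
\end{lemma}

\begin{proof}
We will choose a large $L$, then $H$, and then $\eps_0$. Take $H$ so large that $\bar q(R)\ge1$ for $R\le8L$. Let $R>8L$, and assume the bound below $R$. Put $x=\lfloor R/L\rfloor$, and run $X^x$ until time $R^2$ or until it reaches $\lceil R/2\rceil$, whichever comes first.

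Suppose first that this stopped path avoids $0$. The event that its minimum is $i\in[1,x]$ depends only on arrows leaving $[i,\infty)$, so it is independent of $E_i$. Its probability is at most $C/R$, by the reflection principle for the time limit and gambler's ruin for the upper barrier. This case therefore contributes to $q(R)$ at most
\[
\frac CR\sum_{i\le x}\bar q(i)\le CL^{-1/4}\bar q(R).
\]
Fix $L$ so that this is at most $\bar q(R)/2$.

Suppose next that the stopped path reaches $0$ and that $E_R$ occurs. One possibility is that $x$ starts with a $B$-particle, which contributes at most $\eps\bar q(x)$. Otherwise, the particle from $x$ is annihilated at some $y\in(0,R/2)\setminus\{x\}$. Then $y$ starts with a $B$-particle, and no $A$-particle of the system on $(0,R)$ steps onto $y$ before $X^x$ first does. Call this event $D_y$. Set
\[
h=\Big\lfloor\frac{\min(|x-y|,x)}4\Big\rfloor,\qquad
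j=\Big\lfloor\frac{\min(x,y)}4\Big\rfloor .
\]
Let $T$ be the first time that $X^x$ is at distance $h$ from $x$, and put $n=\min(\lfloor\sqrt T\rfloor,h)$. Doob's inequality gives $\P(T\le u)\le u/h^2$ when $h\ge1$. Hence
\begin{equation}\label{eq:doob}
\E[\bar q(n)^2]\le C\bar q(h)^2 .
\end{equation}

On $D_y\cap E_R$, the event $E_j$ occurs. Moreover, the systems on $(y-\min(n,j),y)$ and $(y,y+n)$ send no particle to $y$ by time $n^2$. The three intervals involved are disjoint. They avoid $y$, and they avoid the sites within distance less than $h$ of $x$, whose arrows determine $T$. Therefore
\begin{align*}
\P(D_y\cap E_R)&\le\eps\,\bar q(j)\,\E\big[\bar q(n)\big(\bar q(n)+\bar q(j)\big)\big]\\
&\le C\eps\,\bar q(\max(h,j))\,\bar q(\min(h,j))^2 .
\end{align*}
We have $\max(h,j)\ge\lfloor x/8\rfloor$, and
\[
\sum_y\bar q(\min(h,j))^2\le CH^2(1+Rx^{-3/2})\le C_LH^2 .
\]
The second case thus contributes at most $C_LH^2\eps\,\bar q(R)$. For small $\eps_0$, this is at most $\bar q(R)/2$.
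\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}(i)]
We may assume that $\eps\le\eps_0$. Start an $A$-particle at $0$, and fix $y\ne0$. Define $T$ and $n$ as above, with $x=0$ and $h=\lfloor|y|/4\rfloor$. If the particle is annihilated at $y$, then $y$ starts with a $B$-particle, and the systems on $(y-n,y)$ and $(y,y+n)$ send nothing to $y$ by time $n^2$. By Lemma~\ref{lem:line} and \eqref{eq:doob}, this has probability at most $C\eps|y|^{-3/2}$. Summing over $y$ gives $1-\alpha(p)\le C\eps$. Theorem~\ref{thm:main} then gives $p_c<1$.
\end{proof}

\subsection{Transient graphs}
The case $j=2$ of the next inequality is due to Arratia \cite[Lemma 1]{Arr}. Related many-point inequalities are used in \cite{BK1,BK2}. We include a proof.

\begin{lemma}\label{lem:neg}
For distinct sites $x_1,\dots,x_j$, we have $\E\prod_i\zeta_t(x_i)\le\rho(t)^j$.
\end{lemma}

\begin{proof}
Let $h_t(S)$ be the probability that $\zeta_t$ occupies some site of $S$. This is increasing in $S$. Tracing arrows backward from the $x_i$ produces disjoint voter model sets $S_1,\dots,S_j$, and all the $x_i$ are occupied exactly when all these sets survive for time $t$.

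Apply the joint generator of these sets to $\prod_ih_t(S_i)$. The result differs from $\partial_t\prod_ih_t(S_i)$ only through arrows that move a site from one set to another. Each such arrow contributes a multiple of the product of a nonnegative and a nonpositive increment of $h_t$. So the generator applied to the product is at most its time derivative, which gives the claim.
\end{proof}

Expanding products gives $\E e^{\sum f\zeta_t}\le\exp(\rho(t)\sum(e^f-1))$ for $f\ge0$. Since $e^v-1\le(1+v)v$ on $[0,1]$, every probability vector $f$ satisfies
\begin{equation}\label{eq:chernoff}
\P\Big(\sum_xf(x)\zeta_t(x)>(1+1/k)\rho(t)+z\Big)\le e^{-z/(k\|f\|_\infty)}
\qquad(k\ge1,\ z\ge0).
\end{equation}
Call $f$ \emph{$k$-spread} if $\|f\|_\infty\le s_k^{-5/4}$. For large $k$, this holds for any mixture of heat kernels at time $\ell_{k-1}/2$ or later.

\begin{lemma}\label{lem:oneside}
If $b(t)\le C/t$ for all $t$, then
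\[
(\hat a_{k+1}-\hat b_{k+1})-(\hat a_k-\hat b_k)
\le\frac rk\big(\hat a_k(1-\hat a_k)-\hat b_k\big)+Ck^{-2}.
\]
Moreover, $\kappa s_k\rho(s_k)\le1+C/k$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:window} with $\eta=\eta'=\xi^A_{s_k}$ and $\eps=C/s_k$. Lemma~\ref{lem:neg} bounds pairs and triples of $A$-particles. Free paths from time $s_k/2$ and \eqref{eq:chernoff} bound the triples containing a $B$-particle by $Cs_k^{-2}b(s_k/2)+O(k^{-\infty})$. By mass transport,
\[
\E[\eta(\0)P_{2u}\eta(\0)]=\E[(P_u\eta(\0))^2]\ge a_k^2 .
\]
So coalescences in window $k$ have density at least $\kappa\ell_ka_k^2-Ck^{-2}/s_k$. This density equals $(a_k-b_k)-(a_{k+1}-b_{k+1})$, which proves the first claim.

For $p=1$, the first claim reads $\hat a_{k+1}\le\hat a_k+(r/k)\hat a_k(1-\hat a_k)+Ck^{-2}$. For large $k$, the right side is increasing in $\hat a_k$ on any fixed bounded range. Induction then gives $\hat a_k\le1+C/k$.
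\end{proof}

By Lemma~\ref{lem:oneside} and \eqref{eq:chernoff}, we can choose $\bar\rho_k=(1+C/k)/(\kappa s_k)$ so that, uniformly over $k$-spread $f$,
\begin{equation}\label{eq:cap}
\E\Big(\sum_xf(x)\zeta_{s_{k-1}}(x)-\bar\rho_k\Big)_+=O(k^{-\infty}).
\end{equation}

Let $\phi_k(x,y)$ be the probability that a walk started at $x$ at time $s_{k-1}$ is at $y$ at some time in window $k$. Thus $\phi_k=P_{\ell_{k-1}}\pi_{\ell_k}$, with $\lambda=1$ in Lemma~\ref{lem:meet}. Its rows and columns have a common sum $\Sigma_k=\kappa\ell_k(1+O(1/k))$. Put
\[
Y_k(y)=\sum_x\zeta_{s_{k-1}}(x)\phi_k(x,y),\qquad
\theta_k=\Sigma_k\bar\rho_k=\frac rk+O(k^{-2}).
\]
Then \eqref{eq:cap} gives
\begin{equation}\label{eq:hazard}
\E(Y_k(y)-\theta_k)_+=O(k^{-\infty}).
\end{equation}
Given the past at time $s_{k-1}$, a $B$-particle at $y$ is annihilated in window $k$ with probability at most $Y_k(y)$.

\begin{lemma}\label{lem:persist}
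Let $p<1$. Then $\hat b_k\ge c>0$ for all $k$. Moreover, for each $\eps>0$ there is $c_\eps>0$ such that, for all large $n$ and all $n$-spread $f$,
\[
\P\Big(\sum_yf(y)\xi^B_{s_n}(y)\ge c_\eps/s_n\Big)\ge1-\eps .
\]
\end{lemma}

\begin{proof}
Condition on a ball around $\0$ being initially filled with $B$-particles. This does not affect $\zeta$. Let $h_k$ be the conditional probability that the particle at $\0$ is still present at time $s_k$. By \eqref{eq:hazard},
\[
h_k-h_{k+1}\le\theta_kh_{k-1}+O(k^{-\infty}),
\]
uniformly in the ball. Fix a large $j$, and then a ball so large that $h_j\ge1/2$. Lemma~\ref{lem:seq}, with $\theta=r$ and $\Theta=r+1$, gives $h_k\ge ck^{-r}$. This proves the first claim.

Return to the unconditioned system, and let $Z_k=\sum_yf(y)\xi^B_{s_k}(y)$. Consider an $A$-particle of time $s_{k-1}$. Assign to it the largest value of $f$ among the sites that held a $B$-particle at time $s_{k-1}$ and that its free path visits in window $k$, or zero if there are none. Let $W_k$ be the sum of these values. Each free path removes at most one $B$-particle, so $Z_k-Z_{k+1}\le W_k$.

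Given the past at time $s_{k-1}$, the terms of $W_k$ are independent and lie in $[0,\|f\|_\infty]$. Its conditional mean $\mu_k$ satisfies
\[
\mu_k\le\theta_kZ_{k-1}+\sum_yf(y)(Y_k(y)-\theta_k)_+,
\]
and its conditional variance is at most $\|f\|_\infty\mu_k$. The inequality $(z-c)_+\le z^2/(4c)$ gives $\E(W_k-(1+1/k)\mu_k)_+\le k\|f\|_\infty$. Hence
\[
Z_k-Z_{k+1}\le(r/k+Ck^{-2})Z_{k-1}+e_k,\qquad
\E e_k\le k\|f\|_\infty+O(k^{-\infty}),
\]
with $e_k\ge0$. By Markov's inequality, $e_k\le k^{-r-3}$ for all $j\le k<n$, except on an event of probability at most $C/j+n^{r+5-5r/4}$.

By the first claim, there are arbitrarily large $j$ with $b_j\ge\frac23b_{j-1}$ and $b_j\ge2j^{-r-1}$. Fix one with $C/j<\eps/2$. The configuration at a fixed time is a factor of i.i.d.\ variables. So $Z_j\to b_j$ and $Z_{j-1}\to b_{j-1}$ in probability as $n\to\infty$, uniformly in $f$. Applying Lemma~\ref{lem:seq} to the sequence $(Z_k)$ proves the second claim.
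\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}(ii)]
Suppose that $\beta(p)=0$ for some $p\in(0,1)$. Then $b(t)\to0$. Since $a-b$ is nonincreasing, $b\le a\le\rho$. Thus $\hat a_k$ and $\hat b_k$ are bounded, and $\hat b_k\ge c_0>0$ by Lemma~\ref{lem:persist}. Fix $\eps<c_0/2$.

Split the heat kernel in $\phi_k$ into two halves, and set
\[
\bar a=P_{\ell_{k-1}/2}\xi^A_{s_{k-1}}(\0),\qquad
\bar b=\Sigma_k^{-1}P_{\ell_{k-1}/2}\pi_{\ell_k}\xi^B_{s_{k-1}}(\0).
\]
Both are averages with $k$-spread weights. A union bound over free paths and mass transport give
\[
b_k-b_{k+1}\le\E\Big[\xi^B_{s_{k-1}}(\0)\sum_x\xi^A_{s_{k-1}}(x)\phi_k(x,\0)\Big]
=\Sigma_k\,\E[\bar a\bar b].
\]
By \eqref{eq:cap} and $\bar b\le1$,
\[
\E[\bar a\bar b]\le\bar\rho_kb_{k-1}-\E[\bar b\,(\bar\rho_k-\bar a)_+]+O(k^{-\infty}).
\]
For large $k$, Lemma~\ref{lem:persist} gives
\[
\E[\bar b\,(\bar\rho_k-\bar a)_+]
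\ge\frac{c_\eps}{s_k}\big((1-\eps)\bar\rho_k-a_{k-1}\big)_+
\ge\frac{c}{s_k^2}(1-2\eps-\hat a_{k-1})_+ .
\]
Therefore
\[
b_k-b_{k+1}\le\theta_kb_{k-1}-\frac c{ks_k}(1-2\eps-\hat a_{k-1})_++O(k^{-\infty}).
\]
In particular, consecutive values of $b_k$ differ by $O(1/(ks_k))$. It follows that
\[
\hat b_{k+1}-\hat b_k\ge\frac ck(1-2\eps-\hat a_{k-1})_+-Ck^{-2}.
\]
Since $\hat b_k$ is bounded, $\sum_kk^{-1}(1-2\eps-\hat a_k)_+<\infty$.

On the other hand,
\[
\hat a_k(1-\hat a_k)-\hat b_k\le(1-2\eps-\hat a_k)_+-(c_0-2\eps).
\]
Summing the inequality of Lemma~\ref{lem:oneside} now gives $\hat a_k-\hat b_k\to-\infty$, a contradiction. Hence $\beta(p)>0$, and Theorem~\ref{thm:main} gives $\alpha(p)=0$.
\end{proof}

\end{document}
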